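# Hodge–Tate periods in arbitrary dimension, the building of the linear group and the skeleton of the Rapoport–Zink tower

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fargues described the isomorphism between the Lubin–Tate and Drinfeld towers on skeleta, in maximal compact and in Iwahori level. We extend his description to $\pi$-divisible modules of any height $n$ and dimension $d$. A closed formula gives the degrees of all isogenies above the Bruhat–Tits building. In Iwahori level these degrees map an apartment onto the open hypersimplex, and the map is a homeomorphism exactly when $n$ and $d$ are coprime. In that case we also determine the skeleton in infinite level, without taking any quotient.

## Introduction

The purpose of this article is to remove two restrictions from the main theorem of [Fa1]: the dimension one, and the passage to a quotient of the two towers.

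Let $F|\mathbb Q_p$ be finite, with ring of integers $\mathcal O$, uniformizer $\pi$ and residue field $\mathbb F_q$. Let $0<d<n$. The Rapoport–Zink tower of the isoclinic $\pi$-divisible $\mathcal O$-module of height $n$ and dimension $d$ is isomorphic to its dual tower. The period map of the dual tower is the Hodge–Tate map
$$\pi_{HT}:|\mathcal M_\infty|\longrightarrow|\mathrm{Gr}(d,n)|.$$

For $d=1$ the image is Drinfeld's space $\Omega$, which retracts onto the building $\mathcal B$ of $\mathrm{PGL}_n(F)$. Fargues shows that the valuations of the torsion points depend only on the resulting point of $\mathcal B$. He obtains a piecewise affine homeomorphism between the space of Newton polygons and the sector $Q=\mathrm{GL}_n(\mathcal O)\backslash\mathcal B$. He also states one between an open simplex and the apartment $\mathcal A=I\backslash\mathcal B$, where $I$ is an Iwahori subgroup.

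For any $d$, the building embeds in the Grassmannian by Gauss points. We replace valuations of torsion points by degrees of isogenies, and the simplex by the open hypersimplex
$$\Delta=\{w\in\,]0,1[^n\ :\ w_1+\dots+w_n=d\}.$$

Here is what happens for $n=5$, $d=2$.

- A point of $\mathcal A$ gives a chain of five isogenies with composite $\pi$. Their degrees define a homeomorphism $\mathcal A\to\Delta$, affine on each chamber.
- The origin goes to $\frac{q-1}{q^5-1}(q^2+1,\ q^3+1,\ q^3+q,\ q^4+q,\ q^4+q^2)$.
- The part of $|\mathcal M_\infty|$ above $\mathcal B$ is $\mathcal B\times F^\times$.

For $n=4$, $d=2$, the map $\mathcal A\to\Delta$ is still onto, but it flattens the fundamental chamber onto a square.

The sections are as follows.

- Section 1 expresses the volume of $\omega_H$ as a series, for every $\pi$-divisible $\mathcal O$-module $H$.
- Section 2 sums the series (Theorem 2.5). This is done at every Gauss point, at every point lying over an open chamber, and on all of $\Omega$ when $d=1$. For $2\le d\le n-2$ some restriction is unavoidable: no retraction of the period domain onto $\mathcal B$ determines the degrees (Proposition 2.6).
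- Sections 3 and 4 deduce the extension of Fargues's theorem to all $(n,d)$ (Theorem 4.1).
- Section 5 proves that the skeleton in infinite level is $\mathcal B\times F^\times$ when $\gcd(n,d)=1$ (Theorem 5.4). We do not determine it when $\gcd(n,d)>1$.

The case $d=1$ of Corollary 2.4, of the degree formula in Theorem 2.5 and of Theorem 4.1 is due to Fargues, following earlier computations of Yu [Yu]. Our proofs are different and rest on the classification of Scholze and Weinstein [SW1, SW2]. The embedding of the building is due to Berkovich and to Rémy–Thuillier–Werner [RTW].

The closest works in higher dimension are [SZ] and [Ta]. Shen and Zhao show that the building lies in the period domain, and construct a retraction onto it when $\gcd(n,d)=1$. Takaya constructs depth-zero affinoids with Deligne–Lusztig reduction. He works near a point given by an element of length zero, as we do in Section 5.

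## 1. A formula for the volume of $\omega_H$

### 1.1. Notation

Write $q=p^f$ and normalize $v(\pi)=1$. Let $C|F$ be complete and algebraically closed, with residue field $\kappa$. Degrees do not change when $C$ is enlarged, so we assume $v(C^\times)=\mathbb R$. Fix a homomorphism $t\mapsto\pi^t$ from $\mathbb R$ to $C^\times$ with $\pi^1=\pi$ and $v(\pi^t)=t$.

A $\pi$-divisible $\mathcal O$-module is a $p$-divisible group with an action of $\mathcal O$ that induces the natural action on its Lie algebra. If $H$ is one over $\mathcal O_C$, with Cartier dual $H^D$, the Hodge–Tate map gives a surjection $T_p(H^D)\otimes_{\mathcal O}C\to\omega_H\otimes C$.

Let $V$ be an $F$-vector space of dimension $n$, and let $\alpha:V_C\to W$ be a quotient of dimension $d$. By [SW1, Theorem B], each lattice $\Lambda\subset V$ defines a $\pi$-divisible $\mathcal O$-module $H(\Lambda)$ of height $n$ and dimension $d$, with $T_p(H(\Lambda)^D)=\Lambda$ and with Hodge–Tate quotient $\alpha$. Its quotients by finite flat submodules are the $H(\Lambda')$ with $\Lambda'\subset\Lambda$.

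We identify $\omega_{H(\Lambda)}\otimes C$ with $W$ so that $\alpha$ is the Hodge–Tate map multiplied by a fixed constant of valuation $\frac1{q-1}-\frac{v(p)}{p-1}$. Then $\omega(\Lambda)=\omega_{H(\Lambda)}$ is a lattice in $W$.

Choose a valuation on the line $\det W$. For a lattice $L\subset W$, let $\operatorname{vol}L$ be the valuation of a generator of $\det L$. The degree of an isogeny, that is, of its kernel in the sense of [Fa2], is
$$\deg\big(H(\Lambda)\to H(\Lambda')\big)=\operatorname{vol}\omega(\Lambda')-\operatorname{vol}\omega(\Lambda).$$

### 1.2. Successive modifications

Let $A=\mathcal O\otimes_{\mathbf W(\mathbb F_q)}A_{\inf}$, with its $q$-Frobenius $\varphi$ and Fontaine's map $\theta:A\to\mathcal O_C$. Put $\theta_k=\theta\varphi^k$ for $k\in\mathbb Z$.

For $a\in\mathcal O_C$, let $\langle a\rangle_i$ be a Teichmüller element with $\theta_i\langle a\rangle_i=a$. Then $\theta_k\langle a\rangle_i$ has valuation $q^{k-i}v(a)$, and it equals $a^{q^{k-i}}$ when $k\ge i$. The kernel of $\theta_i$ is generated by $\xi_i=\pi-\langle\pi\rangle_i$.

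Put $\alpha_k=\alpha\circ\theta_k:V\otimes_{\mathcal O}A\to W$, and
$$M_i=M_i(\Lambda)=\{b\in\Lambda\otimes A:\ \alpha_k(b)=0\text{ for }0\le k<i\},\qquad L_i=\alpha_i(M_i),\qquad M=\bigcap_iM_i .$$

**Lemma 1.1.** *The module $M_i$ is free of rank $n$, and $L_i$ is a lattice with $\pi^iL_0\subset L_i\subset L_0$. Let $(b_m)$ be a basis of $M_i$ and let $(\alpha_ib_s)_{s\in S}$ be a basis of $L_i$. Write $\alpha_ib_m=\sum_{s\in S}a_{ms}\alpha_ib_s$. Then a basis of $M_{i+1}$ is*
$$\xi_ib_s\quad(s\in S),\qquad b_m-\sum_{s\in S}\langle a_{ms}\rangle_i\,b_s\quad(m\notin S).$$

*Proof.* We have $L_i\supset\alpha_i(\xi_0\cdots\xi_{i-1}\Lambda\otimes A)=\pi^iL_0$. If $M_i$ is free, the $\alpha_ib_m$ generate $L_i$. As $\mathcal O_C$ is a valuation ring, some $d$ of them form a basis. The displayed elements are then a basis of the kernel of $\alpha_i$ on $M_i$. ∎

Let $\mu=[\epsilon]-1\in A_{\inf}$ be the usual cyclotomic element. It is killed by $\theta_k$ for $k\ge0$. Hence
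$$\varphi^{-j}(\mu)M_j\subset M\subset M_j,\qquad\text{and}\qquad v(\theta_k\varphi^{-j}\mu)\xrightarrow[j\to\infty]{}0\ \text{ for each }k.\tag{1}$$

### 1.3. The link with Dieudonné theory

Let $E(H^D)$ be the universal vector extension of $H^D$, and put
$$\mathcal D(H)=\operatorname{Lie}E(H^D)\otimes_{\mathcal O\otimes\mathcal O_C}\mathcal O_C.$$
This is the contravariant Dieudonné module of $H$ relative to $\mathcal O$, evaluated on $\mathcal O_C$. It is free of rank $n$ and has a Hodge filtration of rank $d$.

**Proposition 1.2.** *We have $\alpha_{-1}(M)=\pi^{1/(q-1)}\omega(\Lambda)$. There is an isomorphism $\mathcal D(H(\Lambda))\simeq M\otimes_{A,\theta}\mathcal O_C$, functorial in $\Lambda$, under which the Hodge filtration is the kernel of the map to $V_C$ induced by $\theta$.*

*Proof.* Let $\phi$ be the $p$-Frobenius of $A_{\inf}$. Put $\xi=\mu/\phi^{-1}\mu$, $H=H(\Lambda)$ and $N=\Lambda\otimes_{\mathbb Z_p}A_{\inf}$. By [SW2, §14.4 and Theorem 17.5.2], the Breuil–Kisin–Fargues module $\mathbb M$ of $H^D$ is finite free and satisfies, functorially,
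$$N\subset\mathbb M\subset\mu^{-1}N,\qquad\xi\mathbb M\subset\phi^{-1}\mathbb M\subset\mathbb M,\qquad\mathbb M/\xi\mathbb M=\operatorname{Lie}E(H^D).$$
Functoriality for the maps $\mathbb Q_p/\mathbb Z_p\to H^D$ shows that $N\to\mathbb M/\xi\mathbb M$ is the Hodge–Tate map composed with $\theta$, up to a universal unit.

For $k\ge0$, the modules $\phi^k\mathbb M$ and $\mathbb M$ agree after localization at the prime $(\xi)$. So $b\in N$ is killed by $\alpha\theta\phi^k$ if and only if its coordinates in a basis of $\mathbb M$ are killed by $\theta\phi^k$. Now $\bigcap_{k\ge0}\ker\theta\phi^k=\mu A_{\inf}$ by [BMS, Lemma 3.23]. Therefore
$$\mu\mathbb M=\{b\in N:\ \alpha\theta\phi^k(b)=0\text{ for all }k\ge0\}.$$

The quotient $\mathbb M/\phi^{-1}\mathbb M$ embeds in $\xi^{-1}\phi^{-1}\mathbb M/\phi^{-1}\mathbb M$, so it has no $p$-torsion. Thus the image of $\phi^{-1}\mathbb M$ in $\mathbb M/\xi\mathbb M$ is saturated. It spans the same $C$-vector space as the image of $N$, because $\phi^{-1}(\mu\mathbb M)\subset N\subset\phi^{-1}\mathbb M$ and $\theta\phi^{-1}\mu=\zeta_p-1\ne0$. So this image is $\omega_H$, and that of $\phi^{-1}(\mu\mathbb M)$ is $(\zeta_p-1)\omega_H$.

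Finally $N=\bigoplus_{r=0}^{f-1}\phi^{-r}(\Lambda\otimes_{\mathcal O}A)$, and $\alpha\theta$ kills the summands with $r\neq0$. Hence $\mu\mathbb M=\bigoplus_r\phi^{-r}M$. The map $\alpha\theta\phi^{-1}$ sees only the summand $r=f-1$, which gives the first assertion.

Multiplication by $\mu$ gives the isomorphism. After localization at $(\xi)$, it carries the image of $N$ in $\mathbb M/\xi\mathbb M$ to the kernel of $\theta$. This identifies the Hodge filtration. ∎

### 1.4. The formula

**Theorem 1.3.** *For all $\alpha$ and $\Lambda$,*
$$\operatorname{vol}\omega(\Lambda)=\Big(1-\frac1q\Big)\sum_{i\ge0}q^{-i}\operatorname{vol}L_i-\frac d{q-1}.$$

*Proof.* Modules over the valuation ring $A/\pi=\mathcal O_{C^\flat}$ have an additive length, for which $\mathcal O_{C^\flat}/a$ has length $v(a^\sharp)$ [NR]. By Schreier's refinement theorem it extends additively to $A$-modules killed by a power of $\pi$. If $L\subset L_0$ is a lattice and $A$ acts through $\theta_k$, then $L_0/L$ has length $q^{-k}(\operatorname{vol}L-\operatorname{vol}L_0)$.

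We compute in two ways the length of the cokernel of
$$(\alpha_{-1},\alpha_0,\dots,\alpha_{j-1}):\Lambda\otimes A\longrightarrow L_0^{\,j+1}.$$
First filter by the factors in the order $-1,0,\dots,j-1$. Applying $\varphi^{-1}$ shows that the graded pieces of the image are $L_0,L_1,\dots,L_j$. In the order $0,\dots,j-1,-1$, they are $L_0,\dots,L_{j-1},\alpha_{-1}(M_j)$. Hence
$$\sum_{i=0}^jq^{1-i}\operatorname{vol}L_i=\sum_{i=0}^{j-1}q^{-i}\operatorname{vol}L_i+q\operatorname{vol}\alpha_{-1}(M_j).$$
Let $j\to\infty$. The series converges by Lemma 1.1, and we conclude by (1) and Proposition 1.2. ∎

## 2. The volume above a point of the building

### 2.1. Norms and Gauss points

The building $\mathcal B$ is the set of additive norms on $V$ modulo constants. A basis $(e_m)$ *splits* a norm $x$ if $x(\sum a_me_m)=\min(v(a_m)+x(e_m))$. Every lattice $\Lambda$ has such a basis. We call $y=(x(e_m))_m\in\mathbb R^n$ the *position* of $\Lambda$. It is well defined up to permutation.

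Extend $x$ to $V_C$ by the same formula, and give $W$ the quotient norm. Reducing the unit balls gives a surjection $\bar\alpha:\bar V\to\bar W$ of $\kappa$-vector spaces. For $w\in V_C$ nonzero, its *reduction* $\bar w\in\bar V$ is the class of $\pi^{-x(w)}w$.

The reductions of two splitting bases of $V$ differ by an element of $\mathrm{GL}_n(\mathbb F_q)$. So $\bar V$ has an $\mathbb F_q$-structure, whose Frobenius we denote by $\sigma$.

**Definition 2.1.** We say that $\alpha$ *lies over* $x$ if, for a suitable valuation on $\det W$,
$$v\Big(\bigwedge_{m\in S}\alpha(e_m)\Big)=\sum_{m\in S}x(e_m)$$
for every splitting basis and every set $S$ of $d$ indices.

Equivalently, all Plücker coordinates of $\bar\alpha$ are nonzero in every basis $(\bar e_m)$. The suitable valuation gives volume $0$ to the unit ball of $W$, and we use this normalization whenever $x$ is given. Two norms have a common splitting basis, so $\alpha$ lies over at most one point of $\mathcal B$. For $d=1$, each $\alpha\in\Omega$ lies over $v\circ\alpha$.

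The *Gauss point* $\iota(x)$ is represented by
$$\alpha(e_m)=\pi^{x(e_m)}(U_{m1},\dots,U_{md}),$$
where the $U_{ms}\in\mathcal O_C$ have algebraically independent residues over $\mathbb F_q$. It lies over $x$. The map $\iota$ is the equivariant embedding of $\mathcal B$ in the Berkovich Grassmannian [RTW].

### 2.2. The algorithm

Consider a basis $(\beta_m)$ of $\bar V$ together with real weights $(y_m)$. A *pivot* is a set $S$ of $d$ indices such that $y_s\le y_m$ for $s\in S$, $m\notin S$, and such that $(\bar\alpha\beta_s)_{s\in S}$ is a basis of $\bar W$.

Given a pivot, write $\bar\alpha\beta_m=\sum_{s\in S}c_{ms}\bar\alpha\beta_s$. One *step* makes the replacements
$$(\beta_s,y_s)\mapsto(\sigma\beta_s,\ y_s+1)\quad(s\in S),$$
$$(\beta_m,y_m)\mapsto\Big(\sigma\Big(\beta_m-\sum_{s\in S,\ y_s=y_m}c_{ms}\beta_s\Big),\ y_m\Big)\quad(m\notin S).$$
We start from $(\bar e_m,x(e_m))$, where $(e_m)$ is a basis of $\Lambda$ that splits $x$. Steps are numbered from $0$.

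For $y\in\mathbb R^n$ and $j\ge1$, put
$$s_j(y)=\text{the sum of the }jd\text{ smallest of the }jn\text{ numbers }y_m+l,\quad1\le m\le n,\ 0\le l<j.$$

**Proposition 2.2.** *Let $\Lambda$ have position $y$, and suppose that $j$ steps can be performed. For $i<j$, the number $\operatorname{vol}L_i$ is the sum of the weights in the pivot of step $i$. Moreover $\sum_{i<j}\operatorname{vol}L_i=s_j(y)$.*

*Proof.* Let $(\beta_m,y'_m)$ be the data after $i$ steps. We claim that $M_i$ has a basis $(b_m)$ such that, for every $k\ge i$, the vector $\theta_kb_m$ has norm $y'_m$ and reduction $\sigma^{k-i}\beta_m$. For $i=0$, take $b_m=e_m$.

Assume the claim for $i$, and let $S$ be the pivot. The $\pi^{-y'_s}\alpha_ib_s$, $s\in S$, form a basis of the unit ball of $W$. Hence
$$\alpha_ib_m=\sum_{s\in S}a_{ms}\alpha_ib_s,\qquad v(a_{ms})\ge y'_m-y'_s\ge0\qquad(m\notin S),$$
and $a_{ms}$ has residue $c_{ms}$ when $y'_s=y'_m$. Thus $\operatorname{vol}L_i=\sum_{s\in S}y'_s$, and Lemma 1.1 gives a basis of $M_{i+1}$.

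Let $k>i$. Then $\theta_k\xi_i=\pi-\pi^{q^{k-i}}$, so $\theta_k(\xi_ib_s)$ has norm $y'_s+1$ and reduction $\sigma^{k-i}\beta_s$. If $y'_s<y'_m$, then
$$x\big(\theta_k(\langle a_{ms}\rangle_ib_s)\big)\ge q^{k-i}(y'_m-y'_s)+y'_s>y'_m,$$
so this term does not affect the reduction. If $y'_s=y'_m$, it contributes $\sigma^{k-i}(c_{ms}\beta_s)$. This proves the claim for $i+1$.

Suppose that $m$ belongs to $a_m$ of the first $j$ pivots. The weights that occur in these pivots are the $y_m+l$ with $0\le l<a_m$. Let $\tau_i$ be the $d$-th smallest weight at step $i$, so that $\tau_i\le\tau_{i+1}\le\tau_i+1$. Every weight that occurs is at most $\tau_{j-1}$. If $a_m<j$, let $i<j$ be the last step whose pivot omits $m$. Then
$$y_m+a_m\ge\tau_i+(j-1-i)\ge\tau_{j-1}.$$
So the weights that occur are the $jd$ smallest. ∎

### 2.3. Three cases in which the algorithm does not stop

**Proposition 2.3.** *Let $\alpha$ lie over $x$. For every $\Lambda$, the algorithm can be continued indefinitely in each of the following cases:*

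- *(a) $x$ is in an open chamber;*
- *(b) $\alpha$ is the above representative of $\iota(x)$;*
- *(c) $d=1$.*

*Proof.* (a) The weights are distinct modulo $\mathbb Z$, so $\beta_m=\bar e_m$ at every step. All Plücker coordinates of $\bar\alpha$ are nonzero, so a pivot exists.

(b) The coordinates $u_{ms}$ of the $\bar\alpha\bar e_m$ are algebraically independent. Let $\nu$ be the monomial valuation of $\mathbb F_q(u_{ms})$ with $\nu(u_{ms})=m$. We show that at every step
$$\beta_m=\bar e_m+\sum_{l<m}\gamma_{ml}\bar e_l,\qquad\nu(\gamma_{ml})>m-l.$$
If this holds, each minor $\det(\bar\alpha\beta_s)_{s\in S}$ has valuation $\sum_{s\in S}s$, so it is nonzero. Take as pivot the indices of the $d$ smallest weights, preferring smaller indices in case of a tie.

By Cramer's rule $\nu(c_{ms})=m-s$, and $s<m$ whenever $y_s=y_m$. Before $\sigma$ is applied, the new coefficients therefore satisfy $\nu(\gamma_{ml})\ge m-l>0$. Raising them to the power $q$ makes the first inequality strict.

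(c) For $t\in\mathbb R$, let $E_t$ be the span of the $\beta_m$ whose weight lies in $\{t,t-1,t-2,\dots\}$. A step at which the minimal weight is $t$ replaces $E_t$ by $\sigma(E_t\cap\ker\bar\alpha)$. It replaces every other $E_{t'}$ by $\sigma E_{t'}$.

The initial value $E$ of $E_t$ is $\sigma$-stable, so it is unchanged until $t$ becomes the minimal weight. Its nonzero $\mathbb F_q$-points are reductions of vectors of $V$, so $\bar\alpha$ kills none of them. By Moore's determinant, the forms $\sigma^l\bar\alpha\sigma^{-l}$ with $0\le l<\dim E$ are independent on $E$.

After $r<\dim E$ steps at minimal weight $t$, the space $E_t$ is the common kernel of the forms with $1\le l\le r$. So $\bar\alpha$ does not vanish on it, and there is a pivot. ∎

### 2.4. The closed formula

**Corollary 2.4.** *Let $\alpha$ be arbitrary, let $(e_m)$ be a basis of $V$, and put $\Lambda^N=\langle e_1,\dots,e_d,\pi^Ne_{d+1},\dots,\pi^Ne_n\rangle$. Then*
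$$\lim_{N\to\infty}\operatorname{vol}\omega(\Lambda^N)=v(\alpha e_1\wedge\dots\wedge\alpha e_d)\in\mathbb R\cup\{+\infty\}.$$

*Proof.* If the exterior product vanishes, then $\operatorname{vol}L_0\to\infty$, and $\operatorname{vol}\omega\ge\operatorname{vol}L_0-\frac d{q-1}$ by Theorem 1.3.

Otherwise let $L$ be the lattice spanned by $\alpha e_1,\dots,\alpha e_d$, and normalize $\operatorname{vol}L=0$. Choose $c\in\mathbb Z$ with $\alpha e_m\in\pi^cL$ for $m>d$. Let $x$ be split by $(e_m)$, with $x(e_m)=0$ for $m\le d$ and $x(e_m)=c$ for $m>d$.

For $\Lambda^N$, the set $\{1,\dots,d\}$ is a pivot at each step $i<c+N$. For these $i$ we get $\operatorname{vol}L_i=id$. For the others, $0\le\operatorname{vol}L_i\le id$. By Theorem 1.3 the limit is $0$. ∎

Put $c_j=(q-1)^2q^{-j-1}$, so that $\sum_{j\ge1}jc_j=1$, and define
$$\boxed{\,h(y)=\sum_{j\ge1}c_j\,s_j(y)-\frac d{q-1}.\,}$$

**Theorem 2.5.** *Let $\alpha$ lie over $x$. Assume that $x$ is in an open chamber, or that $\alpha$ represents $\iota(x)$, or that $d=1$. Then $\operatorname{vol}\omega(\Lambda)=h(y)$ for every lattice $\Lambda$ of position $y$. In particular, if $\Lambda'\subset\Lambda$ has position $y'$, then*
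$$\deg\big(H(\Lambda)\to H(\Lambda')\big)=h(y')-h(y).\tag{2}$$
*Conversely, for arbitrary $\alpha$ and $x$, if (2) holds for all $\Lambda'\subset\Lambda$, then $\alpha$ lies over $x$.*

*Proof.* We have $\sum_{j>i}c_j=(1-\frac1q)q^{-i}$. So the series of Theorem 1.3 equals $\sum_jc_j\sum_{i<j}\operatorname{vol}L_i$, and Propositions 2.2 and 2.3 apply. Two representatives of $\iota(x)$ become isomorphic over a common extension, so the choice of one does not matter.

If (2) holds, the functions $\operatorname{vol}\omega$ attached to $\alpha$ and to $\iota(x)$ differ by a constant. By Corollary 2.4, so do the valuations of their Plücker coordinates in all bases. ∎

### 2.5. A counterexample over a vertex

**Proposition 2.6.** *Let $2\le d\le n-2$. There is an $\alpha$ lying over a vertex, with $H(\Lambda)$ of isoclinic special fibre, for which (2) fails for every $x\in\mathcal B$. Hence there is no retraction $r$ of the period domain onto $\mathcal B$ such that the degrees depend only on $r(\alpha)$.*

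*Proof.* Let $V\subset C$ be the unramified extension of $F$ of degree $n$, with Frobenius $\sigma$. Let $\Lambda=\mathcal O_V$ and $\alpha=(1,\sigma,\dots,\sigma^{d-1})$. The group $H(\Lambda)$ has complex multiplication by the field $V$, so its special fibre is isoclinic. By Moore's determinant, $\alpha$ lies over the vertex of $\Lambda$. By Theorem 2.5, this vertex is the only $x$ to be excluded.

We have $\Lambda\otimes A=\bigoplus_{m\in\mathbb Z/n}A\varepsilon_m$, with idempotents satisfying $\varphi\varepsilon_m=\varepsilon_{m+1}$. Put $\Phi=\{0,\dots,d-1\}\subset\mathbb Z/n$. The vector $\alpha_k\varepsilon_m$ is the basis vector of $C^d$ of index $m+k$ if $m+k\in\Phi$, and is zero otherwise. By Lemma 1.1,
$$\sum_{i<j}\operatorname{vol}L_i=\sum_m\big(0+1+\dots+(a_m-1)\big),\qquad a_m=\#\{0\le k<j:\ m+k\in\Phi\}.$$
Since $a_m\le j$ and $\sum a_m=jd$, this is at least $s_j(0)$. For $j=2$ it equals $d-1$, which exceeds $s_2(0)=\max(0,2d-n)$. So $\operatorname{vol}\omega(\Lambda)>h(0)$.

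Now take a basis of $\Lambda$ and apply Corollary 2.4 to $\alpha$ and to the Gauss point. The difference between $\operatorname{vol}\omega(\Lambda^N)$ and $h(0,\dots,0,N,\dots,N)$ tends to $0$. So (2) fails for $\Lambda'=\Lambda^N$ with $N$ large. ∎

## 3. The degree maps on an apartment

Let $\mathcal A=\mathbb R^n/\mathbb R(1,\dots,1)$, with walls $y_a-y_b\in\mathbb Z$, and let $Q=\{y_1\le\dots\le y_n\}$. Let $(\epsilon_i)$ be the standard basis of $\mathbb R^n$, and put $\epsilon_{<i}=\epsilon_1+\dots+\epsilon_{i-1}$. Define $\lambda,\delta:\mathcal A\to\mathbb R^n$ by
$$\lambda_i(y)=h(y+\epsilon_i)-h(y),\qquad\delta_i(y)=\lambda_i(y+\epsilon_{<i}).$$
Both maps are continuous and affine on each chamber. Moreover $\sum_i\delta_i=d$.

Let $t_j(y)$ be the $(jd+1)$-th smallest of the numbers $y_m+l$, $0\le l<j$. Adding $\epsilon_i$ to $y$ replaces $y_i$ by $y_i+j$ in this list. Write $[u]_j$ for the point of $[0,j]$ nearest to $u$. Then
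$$\lambda_i(y)=\sum_jc_j\,[t_j(y)-y_i]_j,\qquad\delta_i(y)=\sum_jc_j\,[t_j(y+\epsilon_{<i})-y_i]_j.\tag{3}$$

We use two properties of the brackets in (3).

- **(P1)** For fixed $y$ and large $j$, they lie strictly between $0$ and $j$. Indeed $t_j=jd/n+O(1)$.
- **(P2)** Let $t$ be the $(d+1)$-th smallest coordinate of $y$. The brackets equal $0$ if $y_i\ge t+j$, and equal $j$ if $y_i\le t-j$. Indeed $t\le t_j(y)\le t_j(y+\epsilon_{<i})\le t+j$.

By (P1), both maps take values in $]0,1[^n$. By (P2), they are proper as maps to $]0,1[^n$: when $\max_i|y_i-t|$ is large, some coordinate of the image is close to $0$ or $1$.

**Proposition 3.1.** *The map $\lambda:\mathcal A\to\,]0,1[^n$ is a closed embedding. On $Q$ we have $\lambda_1\ge\dots\ge\lambda_n$.*

*Proof.* The inequalities follow from (3). Suppose $\lambda(y)=\lambda(y')$, and let $c=\max_m(y'_m-y_m)$ be attained at $i$. Then $t_j(y')-y'_i\le t_j(y)-y_i$ for all $j$. By (3) and (P1), $t_j(y')=t_j(y)+c$ for large $j$.

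The same argument applies with the minimum in place of the maximum. So $y'-y$ is a constant vector. Thus $\lambda$ is injective and proper. ∎

**Proposition 3.2.** *The map $\delta:\mathcal A\to\Delta$ is proper and surjective. Its fibres are convex, and their maximal dimension is $\gcd(n,d)-1$. In particular, it is a homeomorphism if and only if $\gcd(n,d)=1$.*

*Proof. Surjectivity.* Let $w\in\Delta$, with $\eta\le w_i\le1-\eta$ for some $\eta>0$. Put $u_i=y_i-t$. By (P2), the product of $u_i$ with the $j$-th bracket is at most $j\min(u_i,0)+j^2$. Also $w_iu_i\ge\min(u_i,0)+\eta|u_i|$. Hence
$$\langle\delta(y)-w,\ y\rangle=\langle\delta(y)-w,\ u\rangle\le n\sum_jj^2c_j-\eta\sum_i|u_i|.$$
So the vector field $\delta-w$ points inwards on a large sphere of the hyperplane $\sum y_i=0$. By Brouwer's theorem it has a zero.

*The linear parts.* Put $\rho_j(y)_i=y_i+[t_j(y+\epsilon_{<i})-y_i]_j$. On an open chamber the numbers $y_m+l$ keep their order. There $\rho_j(y)_i$ equals $y_{w_j(i)}$ plus an integer, for some map $w_j$ from $\{1,\dots,n\}$ to itself. We have
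$$\sum_i\rho_j(y)_i-\sum_iy_i=s_j\big(y+(1,\dots,1)\big)-s_j(y)=jd,$$
so $w_j$ is a permutation. The linear part $J$ of $\delta$ on this chamber therefore satisfies
$$(Ju)_i=\sum_jc_j(u_{w_j(i)}-u_i),\qquad\langle Ju,u\rangle=-\frac12\sum_{i,j}c_j(u_{w_j(i)}-u_i)^2.\tag{4}$$

Let $\eta_1<\eta_2<\cdots$ be the numbers $y_m+l$ with $l\ge0$. For large $k$ we have $\eta_{k+n}=\eta_k+1$. For large $j$, the numbers $\eta_{jd+1},\dots,\eta_{jd+n}$ lie strictly between $\max y_m$ and $\min y_m+j$. Then $\rho_j(y)_i=\eta_{jd+i}$. Reading indices modulo $n$, we obtain
$$w_{j+1}(i)=w_j(i+d)\qquad\text{for large }j.\tag{5}$$

*The fibres.* Suppose $\delta(y)=\delta(y+u)$. Cut the segment from $y$ to $y+u$ into finitely many pieces, each in a closed chamber. On each piece $\langle Ju,u\rangle\le0$, and a positive combination of these numbers vanishes. By (4), $u$ is fixed by all the $w_j$ of each piece.

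Thus $Ju=0$ on each piece, and $\delta$ is constant on the segment. By (5), $u_{i+d}=u_i$ for all $i$. So the fibres are convex, of dimension at most $\gcd(n,d)-1$.

On the fundamental chamber $y_1<\dots<y_n<y_1+1$, put $y_{m+n}=y_m+1$. Then (3) reads
$$\delta_i(y)=\sum_jc_j(y_{i+jd}-y_i).$$
This is unchanged by adding any $u$ with $u_{i+d}=u_i$, so the bound is attained. ∎

## 4. The skeleta in maximal compact and Iwahori level

Fix a lattice chain $\Lambda=\Lambda_0\supset\Lambda_1\supset\dots\supset\Lambda_n=\pi\Lambda$ with quotients of order $q$, and let $I$ be its stabilizer. Any norm $x$ is split by a basis such that
$$\Lambda_i=\langle\pi e_1,\dots,\pi e_i,e_{i+1},\dots,e_n\rangle.$$
The vector $y=(x(e_m))$ is the class of $x$ in $I\backslash\mathcal B=\mathcal A$. Its increasing rearrangement $y^+$ is the class of $x$ in $\mathrm{GL}(\Lambda)\backslash\mathcal B=Q$.

**Theorem 4.1.** *Let $0<d<n$, and let $\alpha$ lie over $x$. Assume that $x$ is in an open chamber, or that $\alpha$ represents $\iota(x)$, or that $d=1$.*

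1. *The degrees of the submodules of order $q$ of $H(\Lambda)$ are the $\lambda_i(y^+)$, with multiplicities $q^{i-1}$. The map $\lambda$ is a closed embedding of $Q$ in $]0,1[^n$, affine on each chamber.*
2. *The degrees of the isogenies $H(\Lambda_0)\to\dots\to H(\Lambda_n)$ are the $\delta_i(y)$. The map $\delta:\mathcal A\to\Delta$ is a proper surjection, affine on each chamber. It is a homeomorphism if and only if $\gcd(n,d)=1$.*
3. *For $a\in\mathbb N^n$, the Hecke translate obtained by replacing each $e_m$ by $\pi^{a_m}e_m$ is described in the same way by $y+a$.*

*Proof.* For (1), reorder the basis so that $y=y^+$. Let $\Lambda'\subset\Lambda$ have index $q$, and let $i$ be the largest index with $e_i\notin\Lambda'$. There are $q^{i-1}$ such lattices for each $i$. Each has a basis
$$e_m-a_me_i\ \ (m<i),\qquad\pi e_i,\qquad e_m\ \ (m>i),$$
with $a_m\in\mathcal O$. This basis splits $x$, so $\Lambda'$ has position $y^++\epsilon_i$. Apply Theorem 2.5 and Proposition 3.1.

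For (2), the lattice $\Lambda_{i-1}$ has position $y+\epsilon_{<i}$. Apply Theorem 2.5 and Proposition 3.2. Assertion (3) holds because $x(\pi^{a_m}e_m)=y_m+a_m$. ∎

**Remark 4.2.** For $d=1$ the theorem applies to all of $\Omega$. The degree of a subgroup is then the sum of the valuations of its nonzero points, so the $\lambda_i/(q-1)$ are the slopes of the Newton polygon. Up to this factor, $\lambda|_Q$ and $\delta$ are the inverses of the maps in sections 6 and 8 of [Fa1].

## 5. The skeleton in infinite level

In this section $\gcd(n,d)=1$.

### 5.1. Reminders on the two towers

The isoclinic module of height $n$ and dimension $d$ is now simple. Its endomorphism algebra is a division algebra $D$ of degree $n$ over $F$. Let $D^1$ be the kernel of the reduced norm.

We take Berkovich spaces over $C_0=\widehat{\overline F}$ and put level structures on $T_p(H^D)$. The group $\mathrm{GL}(V)\times D^\times$ acts continuously on $|\mathcal M_\infty|=\varprojlim|\mathcal M_K|$. A superscript $0$ denotes the part where the quasi-isogeny has height $0$. The parts of given height are permuted simply transitively by $D^\times/\mathcal O_D^\times$.

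We use the following known facts.

- **(F1)** The map $\pi_{HT}$ is $\mathrm{GL}(V)$-equivariant. It identifies $D^\times\backslash|\mathcal M_\infty|$ with the period domain, which is the open set of $\alpha$ with isoclinic special fibre [SW1, Theorems C and E]. This domain contains $\iota(\mathcal B)$ [SZ, Theorem 1.1].
- **(F2)** There is a continuous map $\det:|\mathcal M_\infty|\to F^\times$. It is equivariant when the two groups act on $F^\times$ through the determinant and the reduced norm, or their inverses according to conventions. This is functoriality of local Shimura varieties [SW2, Lectures 23–24]; see also [Ch].
- **(F3)** Let $\tau$ be an $\overline{\mathbb F}_q$-point of the Rapoport–Zink formal scheme of level $I$. Over the completed local ring at $\tau$, the universal chain of Dieudonné modules has a basis in which the position of the Hodge filtration embeds the tube of $\tau$ in the Grassmannian. This is the local model theorem [RZ, Proposition 3.33], with the relative Dieudonné theory of [FGL].

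### 5.2. The Hodge filtration above a Gauss point

Let $x$ be in the open fundamental chamber, and let $\alpha$ represent $\iota(x)$ as in §2.1, with $C\supset C_0$. Put $e_{m+n}=\pi e_m$ and $\Lambda_l=\langle e_m:m>l\rangle$. The sequence $y_m=x(e_m)$, $m\in\mathbb Z$, is strictly increasing, and $\bar e_{m+n}=\bar e_m$.

Let $r_m$ be the unique element of $\ker\bar\alpha$ of the form
$$r_m=\bar e_{m+d}-\sum_{s=0}^{d-1}c_{m,s}\,\bar e_{m+s}.$$
Any $n-d$ consecutive $r_m$ form a basis of $\ker\bar\alpha$, by triangularity. The passage from $(\bar\alpha\bar e_m)$ to $(r_m)$ is a form of the combinatorial Gale transform of [MOST].

**Lemma 5.1.** *The surjection $\kappa^n\to\ker\bar\alpha$ given by $r_1,\dots,r_n$ defines the generic point of $\mathrm{Gr}(n-d,n)$ over $\overline{\mathbb F}_q$.*

*Proof.* The construction is a morphism on the open subset of $\mathrm{Gr}(d,n)$ where all Plücker coordinates are nonzero. The two Grassmannians have the same dimension and $\bar\alpha$ is generic. So it suffices to prove that this morphism is injective.

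Let $B$ be the $n\times n$ matrix with rows $r_m$. The image point is the column space of $B$. A vector of this space is determined by any $n-d$ cyclically consecutive coordinates. Column $m+d$ has a $1$ in row $m$ and zeros in the $n-d-1$ preceding rows. So the column space determines $B$, and hence $\ker\bar\alpha$. ∎

A *basis of the chain* $\mathcal D_l=\mathcal D(H(\Lambda_l))$ is a family $(g_m)_{m\in\mathbb Z}$ with $g_{m+n}=\pi g_m$ and $\mathcal D_l=\langle g_{l+1},\dots,g_{l+n}\rangle$. By Proposition 1.2, the quotient by the Hodge filtration is the map $\theta:\mathcal D_l\to\ker\alpha$. Put
$$z_m=(q-1)\sum_{k\ge1}q^{-k}y_{m+kd}.$$
This sequence is strictly increasing.

**Lemma 5.2.** *For every basis of the chain, $\theta g_m$ has norm $z_m$, and its reduction is proportional to $r_m$.*

*Proof.* We construct families $(b^i_m)_{m\in\mathbb Z}$ with $b^i_{m+n}=\pi b^i_m$ and the following two properties:

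- $b^i_{l+1},\dots,b^i_{l+n}$ is a basis of $M_i(\Lambda_l)$ for every $l$;
- for $k\ge i$, the vector $\theta_kb^i_m$ has norm $y_{m+id}$ and reduction $\bar e_{m+id}$.

Take $b^0_m=e_m$. Given $b^i$, write $\alpha_ib^i_{m+d}=\sum_{s=0}^{d-1}a_{m,s}\alpha_ib^i_{m+s}$. By Cramer's rule,
$$v(a_{m,s})=y_{m+(i+1)d}-y_{m+s+id}>0.$$
Choose the lifts $\langle a_{m,s}\rangle_i$ periodically in $m$, and put
$$b^{i+1}_m=b^i_{m+d}-\sum_{s=0}^{d-1}\langle a_{m,s}\rangle_i\,b^i_{m+s}.\tag{6}$$

The second property follows as in Proposition 2.2. For the first, the elements (6) with $l<m\le l+n$ lie in $M_{i+1}(\Lambda_l)$. By Lemma 1.1, their determinant in the basis $b^i$ is $u\xi_i^d$ with $u\in A$, and they form a basis if $u$ is a unit. The local homomorphism $A\to\mathbf W_{\mathcal O}(\kappa)$ kills the $\langle a_{m,s}\rangle_i$. It therefore sends the determinant to $\pm\pi^d$, and it sends $\xi_i$ to $\pi$. So $u$ is a unit.

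Next we claim that, for $i\ge1$, the vector $\theta_0b^i_m$ has reduction proportional to $r_m$ and has norm
$$z^i_m=\sum_{k=1}^{i-1}(q^{1-k}-q^{-k})\,y_{m+kd}+q^{1-i}y_{m+id}.$$
For $i=1$ this is the definition of $r_m$. Assume it for $i$, and apply $\theta_0$ to (6). For $0\le s\le d$, the term containing $b^i_{m+s}$ has norm
$$z^i_{m+s}+q^{-i}\big(y_{m+(i+1)d}-y_{m+s+id}\big)=\sum_{k=1}^{i}(q^{1-k}-q^{-k})\,y_{m+s+kd}+q^{-i}y_{m+(i+1)d}.$$
This is strictly increasing in $s$. So the term $s=0$ dominates, and the claim follows.

Now $z^i_m\to z_m$. By (1), the least norm of a vector of $\theta\mathcal D_{m-1}=\theta_0M(\Lambda_{m-1})$ is therefore $z_m$. This module is generated by $\theta g_m$ and $\theta\mathcal D_m$, and $z_m<z_{m+1}$. So $\theta g_m$ has norm $z_m$.

Finally $\theta g_m$ is an $\mathcal O_C$-combination of the $\theta_0b^i_l$ with $l\ge m$. For large $i$, those with $l>m$ have norm greater than $z_m$. So its reduction is proportional to $r_m$. ∎

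Call $y$ *irrational* if $\sum_{m=1}^n\chi_my_m\notin\mathbb Q$ for every nonzero $\chi\in\mathbb Z^n$ with sum $0$.

**Proposition 5.3.** *If $y$ is irrational, all points of $|\mathcal M^0_\infty|$ above $\iota(x)$ have the same image in $|\mathcal M^0_I|$.*

*Proof.* By (F1), these images are represented by the single chain $H(\Lambda_\bullet)$, equipped with various quasi-isogenies of height $0$.

*They lie in the same tube.* By Lemma 5.2, the vectors $\theta g_{l+1},\dots,\theta g_{l+n-d}$ form a basis of $\theta\mathcal D_l$, and the later $\theta g_m$ lie in $\mathfrak m_C\,\theta\mathcal D_l$. So the Hodge filtration of $\mathcal D_l\otimes\kappa$ is the image of $\mathcal D_{l+n-d}$. The relative Dieudonné modules $N_l$ of the special fibres, with Verschiebung $\mathsf V$, thus satisfy
$$\mathsf VN_l=N_{l+n-d},\qquad\pi N_l=N_{l+n}.$$

Such a chain is unique up to a shift of the indices; compare [dJO, §5]. Indeed, choose $a,b\in\mathbb Z$ with $a(n-d)+bn=1$, and put $\Pi=\mathsf V^a\pi^b$. Then $\Pi N_l=N_{l+1}$. Each $N_l$ is generated by its vectors fixed by $\mathsf V^n\pi^{d-n}$. The fixed vectors of the isocrystal form a line over the division algebra $F_n[\mathsf V]$, where $F_n|F$ is unramified of degree $n$. Those of $N_l$ form a lattice under the maximal order $\mathcal O_{F_n}[\Pi]$, and such lattices differ by powers of $\Pi$.

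The height of the quasi-isogeny fixes the shift. So all our points specialize to the same $\overline{\mathbb F}_q$-point $\tau$.

*They are equal.* By (F3), it suffices to show that the Berkovich point of $\mathrm{Gr}(n-d,n)$ defined by $(\theta g_1,\dots,\theta g_n)$ does not depend on the basis of the chain.

Let $P$ be a nonzero element of the homogeneous coordinate ring over $C_0$, of weight $\chi\in\mathbb Z^n$ for the diagonal torus. By Lemmas 5.1 and 5.2,
$$v\big(P(\theta g_1,\dots,\theta g_n)\big)=\sum_m\chi_mz_m+v_{\mathrm{Gauss}}(P),\qquad v_{\mathrm{Gauss}}(P)\in\mathbb Q.$$
Here the minors are computed in a basis of the unit ball of $\ker\alpha$.

The relation $qz_m-z_{m+d}=(q-1)y_{m+d}$ shows that $y\mapsto z$ is an invertible affine map of $\mathcal A$ defined over $\mathbb Q$. So $z$ is irrational. The weight components of a homogeneous element therefore have distinct valuations, and its valuation is their minimum. This depends only on $z$. ∎

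### 5.3. The theorem

Let $\Sigma=\pi_{HT}^{-1}(\iota(\mathcal B))\subset|\mathcal M_\infty|$.

**Theorem 5.4.** *If $\gcd(n,d)=1$, the map*
$$(\pi_{HT},\det):\Sigma\longrightarrow\mathcal B\times F^\times$$
*is a $\mathrm{GL}(V)\times D^\times$-equivariant homeomorphism. The image of $\Sigma$ in level $K$ of the Rapoport–Zink tower is $K\backslash(\mathcal B\times F^\times)$. Its image in level $K'$ of the dual tower is $\mathcal B\times(F^\times/\mathrm{Nrd}\,K')$.*

*The image $\Sigma_I$ of $\Sigma^0$ in $|\mathcal M^0_I|$ is mapped homeomorphically onto $\mathcal A$ by the Hodge–Tate map, and onto $\Delta$ by the degrees of the universal chain. The resulting map $\mathcal A\to\Delta$ is $\delta$.*

*Proof.* The main point is that $D^1$ acts trivially on $\Sigma$.

Let $x$ be an irrational point of the open fundamental chamber. The groups $\mathcal O_D^\times$ and $I$ act on the fibre of $\Sigma^0$ above $x$, and the actions commute. Both are transitive, by (F1) and Proposition 5.3. So the stabilizer $N\subset\mathcal O_D^\times$ of a point is a closed normal subgroup, and $\mathcal O_D^\times/N$ is a continuous quotient of $I$.

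The group $I$ is an extension of $(\mathbb F_q^\times)^n$ by a pro-$p$ group. Hence every $(q-1)$-th power in $\mathcal O_D^\times/N$ lies in a pro-$p$ subgroup. It follows that $N$ contains $Z=(\mathbb F_{q^n}^\times)^{q-1}$, the group of Teichmüller elements of norm $1$.

We deduce $D^1\subset N$ by a commutator computation, as in [Ri]. Let $\varpi$ be a uniformizer of $D$ that normalizes $\mathbb F_{q^n}^\times$, and let $\gamma$ be the automorphism of $\mathbb F_{q^n}$ that it induces. Put $D^1_k=D^1\cap(1+\varpi^k\mathcal O_D)$. Then $D^1=Z\cdot D^1_1$. The quotient $D^1_k/D^1_{k+1}$ embeds in $\mathbb F_{q^n}$, and it lands in the elements of trace $0$ if $n\mid k$.

- If $n\nmid k$, then $\gamma^k$ acts nontrivially on $Z$. So commutators with $Z$ fill this quotient.
- If $n\mid k$, take commutators of $1+\varpi\mathcal O_D$ with $N\cap D^1_{k-1}$. They give all $a\gamma(b)-b\gamma^{-1}(a)$ with $a,b\in\mathbb F_{q^n}$, that is, all elements of trace $0$.

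As $N$ is closed, it contains $D^1$.

The $\mathrm{GL}(V)$-translates of such points $x$ are dense in $\mathcal B$. The map $\Sigma\to\mathcal B$ is a quotient by a group, so it is open. The points of $\Sigma$ fixed by $D^1$ are therefore dense. They also form a closed set, so $D^1$ fixes all of $\Sigma$.

Each fibre of $\Sigma\to\mathcal B$ is now homogeneous under $D^\times/D^1=F^\times$. By (F2), $(\pi_{HT},\det)$ is a continuous bijection. Since $\mathcal B$ is connected, it maps $\Sigma^0$ onto the product of $\mathcal B$ with one coset of $\mathcal O^\times$, which we may take to be $\mathcal O^\times$. It is proper on $\Sigma^0$, because $\mathcal O_D^\times$ is compact. So it is a homeomorphism, and the statements in finite level follow by taking quotients.

Finally $\Sigma_I=I\backslash(\mathcal B\times\mathcal O^\times)$. This equals $\mathcal A$, because the diagonal matrices of $I$ fix the apartment and have arbitrary unit determinant. By Theorem 4.1, the degrees on $\Sigma_I$ are given by the homeomorphism $\delta$. ∎

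**Remark 5.5.** For $d=1$, the space $\mathcal M^0_I$ is the generic fibre of $\mathrm{Spf}\,\breve{\mathcal O}[[Y_1,\dots,Y_n]]/(Y_1\cdots Y_n-\pi)$, and the degrees are the $v(Y_i)$. If these are linearly independent over $\mathbb Q$, the only point with these degrees is the monomial valuation. By density, $\Sigma_I$ is the set of monomial valuations. So the isomorphism of the Lubin–Tate and Drinfeld towers matches the points of the two skeleta, in addition to being compatible with the retractions onto them.
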